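# UNIVERSAL METRICS WITHOUT ISOTROPY

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metric is universal if it solves every generally covariant polynomial field equation, up to a cosmological term. A large enough isotropy group forces this property, but in indefinite signature a universal metric may have no continuous isotropy. We prove a converse to the isotropy criterion in every dimension and signature: if a metric is critical for all natural Lagrangians, then the closed orbit to which its curvature jet degenerates satisfies the complexified criterion. We then classify universal Lorentzian metrics in all dimensions. They are gravitational waves on a product of $k$ space forms of equal dimension and curvature, subject to two quadratic equations on a Weyl tensor and $k$ linear equations on a wave profile. In particular, universal spacetimes of Weyl type II exist if and only if the dimension is composite.

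**Keywords.** Universal solutions, critical metrics, isotropy, natural tensors, Kundt spacetimes.

## 1. Introduction

Symmetry reduction sometimes leaves no equations to solve. If the isotropy group of a field fixes no nonzero value that an invariant operator could take, then the field satisfies every invariant equation of that type. Anderson, Fels and Torre [2, §5] derived this criterion from their dynamic reduction diagram and called such fields *universal solutions*. They observed that the variational arguments of earlier authors [4], [7] are not needed to obtain it. The converse question remains: is isotropy the only reason why a field can solve all equations at once?

For metrics on closed Riemannian manifolds the answer is yes. Bleecker [4] showed that the metrics critical for every natural Lagrangian are modelled on isotropy irreducible homogeneous spaces. In relativity the answer appears to be no, since all vacuum pp-waves are universal [12]. Universal spacetimes receive no higher curvature corrections, and Coley, Gibbons, Hervik and Pope [5] began their systematic study.

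Hervik, Pravda and Pravdová [10] proved that universal spacetimes have constant scalar invariants, characterized those of Weyl type N, and gave sufficient conditions for type III (see also [14]). In [11] they treated four dimensions. With Málek [9], they constructed type II examples in every composite dimension and excluded type II in dimension five. They left open the other prime dimensions, and also the universality of a family of waves on product spaces.

This paper has two main results. The first, Theorem 3.1, is a converse to the isotropy criterion. It holds in every signature, is purely local, and assumes only the variational form of universality. It says that the criterion holds once we complexify and replace the curvature jet by the closed orbit in its orbit closure. In Lorentzian signature that closed orbit always comes from a product of $k$ space forms with the same dimension and curvature (Theorem 4.1). This settles the question of prime dimensions.

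The second, Theorem 5.1, determines all universal spacetimes. On an open dense set they are exactly the metrics
$$g=g_1+\Phi\,du^2+g_2+\dots+g_k ,$$
where $g_2,\dots,g_k$ are space forms, $g_1$ is an Einstein Kundt metric whose Weyl tensor is of type III, N or O and satisfies two explicit equations, and $\Phi$ satisfies $k$ explicit linear equations. When $k=1$, and so in every prime dimension, the same list contains all metrics critical for every natural Lagrangian. For $k\ge2$ we do not decide whether that formally weaker condition allows further waves on the same backgrounds.

The use of closed orbits to study curvature invariants is due to Hervik and his collaborators; see [8]. Lemma 7.4 is a version of the balanced tensor method used in [9], [10]. The polarization in Appendix C is borrowed from the usual counting of graviton amplitudes.

In section 2 we review the isotropy criterion and show why it must be modified. We prove the converse theorem in section 3 and specialize it to spacetimes in section 4. Section 5 contains the classification and section 6 some examples. Technical lemmas are collected in the appendix.

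## 2. The Isotropy Criterion for Universal Metrics

Let $(M,g)$ be a connected smooth pseudo-Riemannian manifold of dimension $n\ge2$. A ***natural tensor*** is a linear combination of contractions of products of $g$, $g^{-1}$ and the tensors $\nabla^jR$. A natural scalar $I$ has an Euler–Lagrange tensor $\mathcal E(I)$, defined for a variation $h$ of $g$ by
$$\delta(I\,\mathrm{vol})=\bigl(\langle\mathcal E(I),h\rangle+\operatorname{div}\Theta\bigr)\mathrm{vol}.\tag{2.1}$$
It is natural, symmetric and divergence-free. Consider three conditions.

**(U)** Every natural symmetric 2-tensor is a multiple of $g$.

**(D)** Every natural symmetric 2-tensor that is divergence-free on $(M,g)$ is a multiple of $g$.

**(C)** Every $\mathcal E(I)$ is a multiple of $g$.

Clearly (U) ⇒ (D) ⇒ (C). We call $g$ ***universal*** if (U) holds and ***critical*** if (C) holds. Condition (U) is the notion of [2], applied to trace-free operators. Condition (D) is the definition of [5] as it is used in [9, §3]. If only identically conserved tensors are admitted, one obtains a condition between (D) and (C).

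Let $V$ be the complexified tangent space at a point and let $G=O(V)$. The ***curvature jet*** at that point is $T=(R,\nabla R,\dots)$. Its truncation at order $l$ is denoted by $T_l$ and lies in a tensor representation $W_l$. By Weyl's theorem, natural tensors with complex coefficients are the $G$-equivariant polynomial maps on the spaces $W_l$. The jet $T$ and the Taylor series of $g$ in normal coordinates determine each other by universal equivariant polynomials [6].

Let $H\subset G$ be the isotropy group of $T$. The value of a natural tensor is $H$-invariant. Hence $g$ is universal if, at every point,
$$(\operatorname{Sym}^2V)^H=\mathbb C\,g.\tag{2.2}$$
This is the criterion of [2], with the complex isotropy group in place of the real one. The change matters. For $dS_2\times S^2$ with equal curvatures, the real isotropy group fixes the metric of each factor, while $H$ interchanges the factors.

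Even (2.2) is not necessary. The pp-wave $2\,du\,dv+\Phi(u,x)\,du^2+|dx|^2$ is universal whenever $\Phi$ is harmonic in $x$, and for generic $\Phi$ it has no continuous isotropy. However, boosts contract its curvature jet to that of flat space. This suggests the following definition.

**Definition 2.1.** *A jet $T^0$ is a **limit** of $T$ if $T^0_l\in\overline{G\cdot T_l}$ for all $l$. It is **closed** if $G\cdot T_l^0$ is closed for all large $l$.*

Every curvature jet has a closed limit (Lemma 7.2). A natural tensor that vanishes at $T$ vanishes at each limit, and natural scalars take the same values at both. In particular, a limit is the curvature jet of a complex formal power series metric. Natural scalars separate closed orbits, so the closed limit is unique up to $G$.

## 3. A Converse Theorem for Critical Metrics

**Theorem 3.1** (Converse to the isotropy criterion). *Let $g$ be a critical metric of any dimension and signature. Let $T^0$ be a closed limit of its curvature jet at some point. Then the isotropy group $H$ of $T^0$ satisfies (2.2).*

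**Corollary 3.2.** **[i]** *On a critical metric, every trace-free natural symmetric 2-tensor is a nilpotent endomorphism.*

**[ii]** *If the curvature jets of $g$ are closed, then (C), (D), (U) and (2.2) are equivalent.*

**[iii]** *A Riemannian metric, complete or not, is critical if and only if it is locally homogeneous with irreducible isotropy.*

We need the following result of [10], whose proof is independent of signature.

**Lemma 3.3.** *The natural scalars of a critical metric are constant.*

*Proof.* Each $c_j=\operatorname{tr}\mathcal E(I^j)$ is constant, because $\mathcal E(I^j)$ is a divergence-free multiple of $g$. We have $\mathcal E(I^j)=j(\delta I)^*(I^{j-1})+\frac12I^jg$, where $(\delta I)^*$ is the adjoint of the linearization of $I$. Where $I(x)\ne0$ this gives $c_j=I(x)^jp_x(j)$, with $p_x$ a polynomial and $p_x(0)=n/2$. Thus $I(x)=\lim c_{j+1}/c_j$. So $I$ takes at most one nonzero value and is constant. ∎

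*Proof of Corollary 3.2.* A trace-free natural symmetric tensor $S$ vanishes at $T^0$, so $\operatorname{tr}S^j=0$ for all $j\geq1$. This proves [i], and [ii] is immediate. A Riemannian metric with constant scalar invariants is locally homogeneous [17]. Since $O(n)$ is compact, its jets are closed and $H$ is the complexification of the real isotropy group. Now [iii] follows from [ii]. ∎

*Proof of Theorem 3.1.* Criticality and Lemma 3.3 are expressed by the vanishing of certain natural tensors and all their covariant derivatives. They therefore pass to the formal metric with jet $T^0$. We rename that metric $g$ and its jet $T$. All fields below are formal power series in normal coordinates, in which $H$ acts linearly by isometries. The group $H$ is reductive because the orbit is closed.

If $n\le3$, then $g$ has constant curvature and $H=G$. So assume $n\ge4$. The Einstein–Hilbert Lagrangian gives $\mathrm{Ric}=\Lambda g$.

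Identify $(\operatorname{Sym}^2V)^H$ with the space $\mathcal J$ of self-adjoint elements of $\operatorname{End}_H(V)$. The trace form is nondegenerate on $\mathcal J$. We must show that the trace-free part $\mathcal J_0$ is zero. Put $\nabla_vT=(\nabla_vR,\nabla_v\nabla R,\dots)$ and
$$V'=\{v\in V\mid\nabla_vT\in\mathfrak{so}(V)\cdot T\}.$$
This is an $H$-submodule, and it is determined at a finite order.

**Step 1. The case $V'\ne V$.** Let $\pi\in\operatorname{End}_H(V)$ annihilate $V'$. By Lemma 7.1[ii] there is a natural vector field $N$ with $N(0)=0$ and $\nabla N(0)=\pi$. Since $|N|^2$ is constant,
$$\pi^*\pi=0.\tag{3.1}$$

Take $\pi$ to be a projection onto an irreducible submodule $U$, and let $d=\dim U$. The module $U$ has no nonzero invariant symmetric form. Otherwise $V$ would contain a nondegenerate copy of $U$, and composing $\pi$ with an isomorphism onto that copy would violate (3.1). The same is then true of $U^*$, and so $\pi\pi^*=0$.

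Let $S=N\otimes N$ and $I=\langle S,\mathrm{Ric}-\Lambda g\rangle$. Since $\mathrm{Ric}-\Lambda g$ vanishes,
$$\mathcal E(I)_{ab}=\nabla^c\nabla_{(a}S_{b)c}-\tfrac12\Box S_{ab}-\tfrac12g_{ab}\nabla^c\nabla^dS_{cd}-\Lambda S_{ab}.$$
At the origin this equals $\frac12(d+1)(\pi+\pi^*)$ plus a multiple of $g$. Hence $\pi+\pi^*$ is a scalar, and it is nonzero because its trace is $2d$. It follows that $V\cong U\oplus U^*$. This module has only one invariant symmetric form up to scale, so $\mathcal J_0=0$.

**Step 2. Twisted derivations.** From now on $V'=V$. If $\nabla_vT=Z\cdot T$, then $\nabla_vS(0)=Z\cdot S(0)$ for every natural tensor $S$. By induction, a natural tensor that vanishes at the origin vanishes identically. Lemma 7.1[i] therefore identifies natural tensors with $H$-invariant tensors. Complete contraction is a nondegenerate pairing on them.

We use the following observation twice. Suppose that a variation $h$ of $g$ changes each $T_l$, computed in an orthonormal frame, by an element of $\mathfrak{so}(V)\cdot T_l$. Then, to first order in $\varepsilon$, the metric $g+\varepsilon h$ has the same Taylor series as $g$ in suitable normal coordinates. Thus $h=\mathcal L_Xg$ for some $X$ with $X(0)=0$.

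Apply this first to $h=\mathcal L_{\partial_v}g$. It produces a Killing field with value $v$ at the origin. So the Lie algebra $\mathfrak g$ of Killing fields is transitive, and $V=\mathfrak g/\mathfrak h$, where $\mathfrak h$ is the Lie algebra of $H$.

There is a unique natural 1-form $\xi$ such that $\operatorname{div}\theta=-\xi(\theta)$ for all natural vector fields $\theta$. For a natural 2-form $\beta$,
$$\beta^{ab}\nabla_a\xi_b=\nabla_a(\beta^{ab}\xi_b)-\xi_b\nabla_a\beta^{ab}=-\beta^{ab}\xi_a\xi_b+\nabla_b\nabla_a\beta^{ab}=0.$$
Hence $\xi=dt$ for a function $t$ with $t(0)=0$. Put $f=e^t$. Then $\operatorname{div}(f\theta)=0$ for every natural $\theta$. For $K\in\mathfrak g$ the function $c(K)=\xi(K)$ is constant. The functional $c$ is $H$-invariant, vanishes on $\mathfrak h$ and on commutators, and satisfies $Kf=c(K)f$.

Now let $h\in\mathcal J_0$, regarded as a natural tensor, and use the variation $fh$ in (2.1). The field $\Theta$ is $f$ times a natural vector field, so its divergence is zero. Since $h$ is trace-free and $g$ is critical, $\delta I(fh)=0$ for every $I$.

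The variation of $T_l$ is $H$-invariant. By Lemma 7.1[ii], applied to scalars, it lies in $\mathfrak{so}(V)\cdot T_l$. Therefore $fh=\mathcal L_Xg$ with $X(0)=0$. Projecting the Taylor coefficients of $X$ onto invariants, we may take $X$ to be $H$-invariant.

Since $\mathcal L_{[X,K]}g=-c(K)fh$, the formula $DK=[X,K]+c(K)X$ defines a linear map $D\colon\mathfrak g\to\mathfrak g$. The Jacobi identity gives
$$D[K,K']=[DK,K']+[K,DK']-c(K)DK'+c(K')DK.\tag{3.2}$$
Let $\mathcal Z$ be the space of $H$-equivariant solutions of (3.2) that annihilate $\mathfrak h$, and write $\bar D$ for the induced map on $V$. Our $D$ lies in $\mathcal Z$, and $\bar D=-\nabla X(0)$. Thus
$$\text{every }h\in\mathcal J_0\text{ equals }-(\bar D+\bar D^*)\text{ for some }D\in\mathcal Z.\tag{3.3}$$
Consequently,
$$\text{if }S\in\mathcal J\text{ and }\operatorname{tr}(S\bar D)=0\text{ for all }D\in\mathcal Z,\text{ then }S\text{ is a scalar.}\tag{3.4}$$

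**Step 3. The case $\xi=0$.** Here $\mathcal Z$ consists of derivations.

Suppose that $\mathfrak g$ is semisimple. Its Killing form is nondegenerate on the reductive algebraic subalgebra $\mathfrak h$. On $\mathfrak h^\perp\cong V$ it equals $g(\beta\,\cdot,\cdot)$ for an invertible $\beta\in\mathcal J$. Derivations preserve the Killing form, so $\beta\bar D+\bar D^*\beta=0$. By (3.4), $\beta$ is a scalar. Every $\bar D$ is then skew, and (3.3) gives $\mathcal J_0=0$.

Otherwise $\mathfrak g$ has a nonzero $H$-invariant abelian ideal $\mathfrak a$. The ideal $\mathfrak a\cap\mathfrak h$ of $\mathfrak h$ acts nilpotently on $V$, so it is zero. Choose an $H$-invariant decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak b\oplus\mathfrak a$. If $\mathfrak b=0$, then $g$ is flat and we are done.

Each $H$-invariant metric $\gamma$ on $V$ defines a homogeneous metric. By Nomizu's formulas [16], its curvature jet is polynomial in the structure constants and rational in $\gamma$. By (3.3), the automorphisms generated by $\mathcal Z$ move $g$ through a neighborhood of $g$ among the $H$-invariant metrics with the same volume form. Each scalar invariant $I(\gamma)$ is constant on that neighborhood.

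Let $q_s$ act by $s^{\dim\mathfrak a}$ on $\mathfrak b$, by $s^{-\dim\mathfrak b}$ on $\mathfrak a$, and trivially on $\mathfrak h$. The metrics $\gamma_s=g(q_s^{-1}\cdot,q_s^{-1}\cdot)$ have the same volume form as $g$. So the rational function $I(\gamma_s)$ of $s$ is constant. But $\gamma_s$ is isometric to the metric defined by $g$ and the bracket $q_s^{-1}[q_s\cdot,q_s\cdot]$. On $V\times V$ this bracket tends to zero as $s\to0$, because $\mathfrak a$ is an abelian ideal. Hence $g$ has the scalar invariants of flat space. Since $T$ is closed, $T=0$ and $H=G$.

**Step 4. The case $\xi\ne0$ does not occur.** Choose $A\in\mathfrak g^H$ with $c(A)=1$. For $Y\in\mathfrak g^H$ put $D_YK=[Y,K]+c(K)Y$. These maps form a subspace $\mathcal B\subset\mathcal Z$. Taking $K=A$ in (3.2) gives
$$[\operatorname{ad}A,D]-D=-D_{DA}.$$
Hence $\mathcal Z=\mathcal Z_1+\mathcal B$, where $\mathcal Z_1$ is the generalized eigenspace of $[\operatorname{ad}A,\cdot\,]$ for the eigenvalue $1$.

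Let $\mathfrak g_\lambda$ and $V_\lambda$ be the generalized eigenspaces of $\operatorname{ad}A$. Let $\mathfrak n\subset\operatorname{End}_H(V)$ consist of the maps that send each $V_\lambda$ into $V_{\lambda+1}$. Then $\bar D\in\mathfrak n$ for $D\in\mathcal Z_1$. Also $D_Y\in\mathcal Z_1$ for $Y\in\mathfrak g_1^H$, since $[\operatorname{ad}A,D_Y]=D_{[A,Y]}$, and $\bar D_Y$ is skew for $Y\in\mathfrak h^H$. Put
$$r=\dim V^H\geq1,\qquad d_\lambda=\dim V_\lambda^H,\qquad\mathcal K=\{S\in\mathcal J\mid\operatorname{tr}(S\mathfrak n)=0\}.$$
Orthogonality to $\mathcal B$ imposes at most $r-d_1$ conditions on $\mathcal K$. So (3.4) gives $\dim\mathcal K\le1+r-d_1$.

The algebra $\operatorname{End}_H(V)$ is a product of blocks stable under the adjoint, and $\mathcal J$, $\mathfrak n$, $\mathcal K$ split accordingly. A block is a matrix algebra $M_p$ with an orthogonal or symplectic involution, or $M_p\times M_p$ with the exchange involution. Its self-adjoint part has dimension $p(p+1)/2$, $p(p-1)/2$ or $p^2$, respectively.

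In each factor $M_p$ the space $\mathfrak n$ has dimension at most $p^2/4$; to see this, sort the eigenvalues by the parity of $\lfloor\operatorname{Re}\lambda\rfloor$. The unit of each block lies in $\mathcal K$. Thus each block contributes at least $1$ to $\dim\mathcal K$, and at least $2$ unless its self-adjoint part is one-dimensional.

The block of $V^H$ contributes at least $r(r+1)/2-\sigma$, where $\sigma=\sum d_\lambda d_{\lambda+1}\le r^2/4$. Let $s$ be the total contribution of the other blocks. They act on $U=(V^H)^\perp$; let $\pi_U$ be the orthogonal projection onto $U$. We obtain
$$\tfrac12r(r-1)-\sigma+d_1+s\le1.\tag{3.5}$$
This excludes $r\ge4$. If $r\le3$, then $U\neq0$ and $s\ge1$, which excludes $r=3$.

Suppose $r=2$. Then $\sigma=1$ and $d_1=0$. So $V^H$ is spanned by the classes of $A$ and of some $Y\in\mathfrak g^H_{-1}$. Some $D\in\mathcal Z_1$ has $\bar DY\ne0$, for otherwise the count would give (3.5) with $\sigma=0$. After scaling, $DY\equiv A$ modulo $\mathfrak h^H$.

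Now $c(Y)=0$ and $c$ vanishes on $U$. So (3.2) gives $[\bar D,\operatorname{ad}Y]=\operatorname{ad}(DY)$ on $U$. Taking traces, we find $\operatorname{tr}_U\operatorname{ad}A=0$. The maps $\operatorname{ad}Y$ and the elements of $\mathfrak n$ are nilpotent, so they also have zero trace on $U$. Hence $\operatorname{tr}(\pi_U\bar D)=0$ for all $D\in\mathcal Z$, contrary to (3.4).

Suppose $r=1$. Then $a=|\xi|^2\ne0$ and $s=1$. So the only self-adjoint invariant maps of $U$ are scalars. Since $d\xi=0$, $|\xi|^2$ is constant and $\operatorname{div}\xi=-a$, we get $\nabla\xi=-\frac a{n-1}\pi_U$. Therefore
$$g=a^{-1}dt^2+e^{-2t/(n-1)}\gamma$$
for a formal metric $\gamma$ in the other $n-1$ variables.

By the Gauss equation and induction, the orthonormal components of $T$ are polynomials, with constant coefficients, in those of $e^{(j+2)t/(n-1)}\nabla^jR_\gamma$. Thus every natural scalar is a finite sum $I_0+\sum_{j\ge1}e^{jt/(n-1)}I_j$. Here the $I_j$ are independent of $t$, and $I_0$ is the value obtained when $\gamma$ is flat. Constancy gives $I=I_0$. So $g$ has the invariants of a space form, and since $T$ is closed, $H=G$. This contradicts $V^H\ne0$. ∎

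## 4. Limits of Critical Spacetimes

Now let $g$ be Lorentzian. A null frame consists of null vectors $\ell,\nu$ with $\langle\ell,\nu\rangle=1$ and orthonormal vectors $e_i$ perpendicular to both. The ***weight*** of a tensor component is the number of arguments equal to $\ell$ minus the number equal to $\nu$. The ***order*** of a tensor (its boost order) is the largest weight of a nonzero component.

The order depends only on the line $L=\mathbb R\ell$. Orders add under tensor products and do not increase under contraction. A tensor of rank $r$ and order less than $-r$ is zero. A Weyl tensor has type II, including type D, if its least order over all null lines is $0$. The orders $-1$ and $-2$ give types III and N.

For $k\ge1$ and $m\ge2$, let $M(k,m,\kappa)$ be the product of one Lorentzian and $k-1$ Riemannian space forms, all of dimension $m$ and curvature $\kappa$. We require $\kappa\ne0$ when $k\ge2$. Its complex isotropy group is the wreath product $O(m,\mathbb C)\wr S_k$. This group satisfies (2.2), so $M(k,m,\kappa)$ is universal, as was shown directly in [9].

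**Theorem 4.1.** *Let $g$ be a critical Lorentzian metric with $n\ge3$. There are $k,m,\kappa$ with $n=km$ such that each point has a null frame in which all $\nabla^jR$ have order at most $0$, and in which the weight zero part of $T$ is the curvature jet of $M(k,m,\kappa)$.*

**Corollary 4.2.** *Critical spacetimes of Weyl type II, and likewise universal ones, exist in dimension $n$ if and only if $n$ is composite.*

Indeed, if $n$ is prime then $k=1$, and the Weyl tensor has negative order. If $k\ge2$, then $M(k,m,\kappa)$ itself has type D.

*Proof of Theorem 4.1.* We first find a real closed limit $T^0$. There are two cases.

*(a) No null line gives $T$ order at most $0$.* By compactness, the same is true of $T_l$ for large $l$. If $\gamma_i\to\infty$ in $O(1,n-1)$ while $\gamma_iT_l$ stays bounded, the decomposition of $\gamma_i$ into rotations and a boost produces such a line. Hence the real orbit of $T_l$ is closed and its real isotropy group is compact. A closed real orbit has a closed complexification [3]. We take $T^0=T$.

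*(b) Such a line exists.* Let $T^0$ be the weight zero part of $T$, which is a limit under boosts. Use the Euclidean norm in which the null frame is orthonormal. The symmetric elements of $\mathfrak{so}(1,n-1)$ are spanned by the boost and by sums of elements of weights $\pm1$. So $T^0_l$ is a critical point of the norm on its orbit. By [13], [18], the orbit is closed and the real isotropy algebra is stable under transposition.

In both cases Theorem 3.1 applies. Suppose that $U\subset V$ is a proper nonzero $H$-submodule, with equivariant projection $p$. The invariant form $g(p\,\cdot,p\,\cdot)$ is degenerate, so it is zero. Thus $U$ and an invariant complement are both totally isotropic, and $\dim U=n/2$. In Lorentzian signature with $n\ge3$ it follows that
$$V\text{ has no proper nonzero real }H\text{-submodule.}\tag{4.1}$$
The submodule $V'$ of section 3 is real. It is nonzero, since otherwise (3.1) would hold with $\pi=1$. Hence $V'=V$.

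In case (a), $\mathfrak h$ fixes a timelike vector, so $\mathfrak h=0$ by (4.1). The Killing algebra is then a real Lie algebra structure on $V$ preserved by $H$. Its Killing form is a multiple of $g$. If the multiple is nonzero, the inner derivations preserve $g$ and lie in $\mathfrak h$. If it is zero, the algebra is solvable, hence abelian by (4.1), and the metric is flat. Both alternatives contradict $\mathfrak h=0$.

So (b) holds, and $\mathfrak h$ contains the boost and is graded by weight. Let $K$ be the space of spacelike $x\perp\ell,\nu$ with $\ell\wedge x\in\mathfrak h$. By transposition, $\nu\wedge x\in\mathfrak h$ for the same $x$. Put $E=\langle\ell,\nu\rangle\oplus K$ and $m=\dim E$. Then $\mathfrak h$ preserves $E$ and contains $\mathfrak{so}(E)$.

For $\gamma\in H$, the orthogonal projection onto $E$ commutes with $\mathfrak{so}(\gamma E)\subset\mathfrak h$. Being self-adjoint, it acts on $\gamma E$ as a scalar. Thus $\gamma E$ equals $E$ or is orthogonal to it. The sum of the translates of $E$ is a nondegenerate submodule, so it is all of $V$. We obtain
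$$V=E_1\oplus\dots\oplus E_k,\qquad E_1=E,\qquad\mathfrak h=\bigoplus\mathfrak{so}(E_i).$$
Conjugation permutes the $E_i$. It fixes each of them, because $E^\perp$ is positive definite.

The equation $\nabla_vT^0=Z_v\cdot T^0$ defines an $\mathfrak h$-equivariant map
$$V\to\mathfrak{so}(V)/\mathfrak h=\bigoplus_{i<j}E_i\otimes E_j.$$
Every such map is zero. So all derivatives of the curvature vanish in $T^0$, and the Ricci identity gives $R(v,w)\in\mathfrak h$. The first Bianchi identity makes $R$ block diagonal. Each block has constant curvature by invariance, and the Einstein condition makes these curvatures equal. If they are zero, then $H=G$ and $k=1$. Finally, $k,m,\kappa$ are determined by the scalar invariants, which are constant. ∎

## 5. The Classification of Universal Spacetimes

A null line field $L$ is ***Kundt*** if $\nabla_v\ell\in L$ for all $v\perp\ell$. Then $L^\perp$ is integrable, and locally we may take $\ell=\operatorname{grad}u$, so that $\nabla_\ell\ell=0$. We write $C$ for the Weyl tensor and set $C=0$ in dimensions two and three.

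**Theorem 5.1** (Classification of universal spacetimes). *Let $(M,g)$ be a connected Lorentzian manifold of dimension $n\ge4$. Conditions (D) and (U) are equivalent. They hold if and only if there are $k,m,\kappa$ as in section 4, with $n=km$, such that near each point of an open dense set*
$$g=g_1+\Phi\,du^2+g_2+\dots+g_k,\tag{5.1}$$
*where the following conditions are satisfied.*

**[i]** *$g_1$ is an $m$-dimensional Lorentzian metric with $\mathrm{Ric}=(m-1)\kappa g_1$, and $\ell=\operatorname{grad}u$ spans a Kundt line of $g_1$. The Weyl tensor of $g_1$ has negative order with respect to this line, and*
$$C_{acde}C_b{}^{cde}=0,\qquad\nabla_aC^{cdef}\,\nabla_bC_{cdef}=0.\tag{5.2}$$

**[ii]** *$g_2,\dots,g_k$ are $m$-dimensional Riemannian metrics of constant curvature $\kappa$, with Laplacians $\Delta_2,\dots,\Delta_k$.*

**[iii]** *$\Phi$ is a function on the product, zero if $k=1$, with $\ell\Phi=0$ and*
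$$\Box_1(\Phi\,du^2)=2\kappa\,\Phi\,du^2,\qquad(\Delta_2^j+\dots+\Delta_k^j)\Phi=0\quad(1\le j\le k-1).\tag{5.3}$$
*Here $\Box_1$ is the tensor wave operator of $g_1$.*

*If $g$ is critical and $k=1$ in Theorem 4.1, then $g$ is universal. In particular, (C), (D) and (U) are equivalent when $n$ is prime.*

The case $k=1$ rests on the next lemma, which is proved in Appendix C.

**Lemma 5.2.** *Let $g$ be an $m$-dimensional Lorentzian metric with $\mathrm{Ric}=(m-1)\kappa g$. Suppose that at each point all $\nabla^jC$, $j\ge0$, have negative order with respect to a common null line. Then (C), (U) and (5.2) are equivalent. When they hold, each natural symmetric 2-tensor is the same multiple of $g$ as it is for the space form.*

The hypothesis of this lemma holds for Einstein Kundt metrics of Weyl type III or N [10, Propositions 4.1 and 5.1].

Conversely, it implies that $g$ is Kundt on an open dense set, which is a special case of [1]. Space forms have Kundt lines. Where $C\ne0$, the line $L$ is a semialgebraic function of $C$. So on an open dense subset $L$ is smooth and the order $-s$ of $C$ is locally constant. If $\nabla_v\ell\notin L$ for some $v\perp\ell$, then the connection form along $v$ has a nonzero component $X$ of weight $1$. The weight zero part of $(\nabla^sC)(v,\dots,v)$ is then $X^s$ applied to the leading part of $C$. This is nonzero by the representation theory of $\mathfrak{sl}_2$, a contradiction.

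For a metric as in Theorem 4.1, call a natural tensor ***null*** if it has negative order at every point. Since $M(k,m,\kappa)$ is locally symmetric, *the covariant derivative of every natural tensor is null.*

**Lemma 5.3.** *Let $g$ be as in Theorem 4.1, with $k\ge2$. Locally there is a smooth orthogonal splitting $TM=E_1\oplus\dots\oplus E_k$, with projections $\pi_i$, that has the following properties.*

**[i]** *The null frames of Theorem 4.1 can be chosen with $\ell,\nu\in E_1$ and with the $E_i$ as the factors of the weight zero part of $R$.*

**[ii]** *Any expression in natural tensors and the $\pi_i$ that is symmetric in the labels $i$ is a natural tensor.*

**[iii]** *The tensor $\tau=\sum_i(\nabla\pi_i)\pi_i$ is natural and null, and $\bar\nabla=\nabla-\tau$ preserves each $E_i$.*

*Proof.* Let $R_0$ be the curvature tensor of $M(k,m,\kappa)$. Its orbit is closed, with isotropy group $H=O(m,\mathbb C)\wr S_k$. Let $\mathcal X$ be the affine variety of curvature tensors whose orbit closure contains $R_0$. Luna's slice theorem [15] gives an isomorphism
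$$G\times_H(R_0+\mathcal N)\to\mathcal X,$$
where $\mathcal N$ is the null cone of $H$ in $(\mathfrak{so}(V)\cdot R_0)^\perp$. The projection $\mathcal X\to G/H$ assigns an unordered splitting to each $R\in\mathcal X$. An $H$-invariant tensor thus defines an equivariant morphism on $\mathcal X$. Since $G$ is reductive, this extends to an equivariant polynomial map. This proves [ii] and smoothness.

The elements of $\mathfrak{so}(V)\cdot R_0$ of negative weight are the tensors $(\ell\wedge w)\cdot R_0$ with $w\in E_1^\perp$. A real null rotation about $\ell$ therefore makes $R-R_0$ orthogonal to $\mathfrak{so}(V)\cdot R_0$. As $R-R_0$ has negative order, it then lies in $\mathcal N$. This proves [i].

Each $\tau_v$ is skew and off-diagonal, and $\nabla\pi_i=[\tau,\pi_i]$. Put $\Pi=\sum\pi_i\otimes\pi_i$. Then $\nabla\Pi=\tau\cdot\Pi$, and this determines $\tau$ by an $H$-equivariant linear map. Since $\nabla\Pi$ is natural and null, so is $\tau$. ∎

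**Lemma 5.4.** *Suppose in addition that $g$ is universal, and let $N$ be a null natural tensor. Then every weight $-1$ component of $N$ vanishes if at most three of its arguments lie in $E_1$ and the others lie in $E_1^\perp$.*

*Proof.* Fix $p\le3$ slots, with $p\geq1$. Let $N^i$ be the projection of $N$ to $E_i$ in these slots and to $E_i^\perp$ in the others. Single out one of the $p$ slots and put
$$Q(v,w)=\sum_i\langle N^i(v,\cdot),N^i(w,\cdot)\rangle.$$
This tensor is natural and symmetric, and has order at most $-2$. So $Q=0$ by (U). The equation $Q(\nu,\nu)=0$ says that the weight zero part of $N^1(\nu,\cdot)$ has zero norm. For $p\le2$ this norm is positive definite, and we are done.

For $p=3$ the norm is positive definite if we first symmetrize the other two chosen slots. Doing this for each of the three slots shows that any two of
$$N^1(\nu,\nu,\ell,\cdot),\qquad N^1(\nu,\ell,\nu,\cdot),\qquad N^1(\ell,\nu,\nu,\cdot)$$
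have sum zero. So all three vanish. The unsymmetrized norm is then positive definite on the remaining components. ∎

*Proof of Theorem 5.1.*

**Step 1. (D) implies (U).** Since (D) implies (C), Theorem 4.1 applies. Let $S$ be natural and symmetric, and put $\theta=\operatorname{div}S$. Both $\theta$ and $\nabla\theta$ are null. So $\operatorname{div}(\theta\otimes\theta)$ is a vector of order at most $-2$, and it vanishes. By (D), $\theta\otimes\theta$ is a multiple of $g$, which forces $\theta=0$. Hence $S$ is a multiple of $g$.

For $k=1$, the rest of the theorem follows from Lemma 5.2 and the remarks after it. Assume now that $k\ge2$.

**Step 2. A universal metric has the form (5.1).** The tensor $\tau$ has at most two arguments in $E_1$, and $\bar\nabla\tau$ has at most three. By Lemma 5.4 both have order at most $-2$. In particular,
$$\tau_v=\langle v,\ell\rangle\,\ell\wedge w,\qquad w\in E_1^\perp.$$

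So all the $E_i$ are parallel along $E_1^\perp$. The second fundamental form $B$ of $E_1$ is a multiple of $\ell\otimes\ell\otimes w$, and is symmetric. Hence $E_1$ is integrable, while $E_1^\perp$ is integrable and totally geodesic. Locally $M=M_1\times M'$ and $g=g_1^y+g'$, where $g'$ is a metric on $M'$ and $g_1^y$ is a metric on $M_1$ depending on $y\in M'$. All curvature components along $E_1^\perp$ have weight zero. Therefore $g'=g_2+\dots+g_k$ as in [ii].

Let $S$ be any natural symmetric 2-tensor in dimension $m$. Evaluate it on the curvature of $\bar\nabla$ along $E_i$ and on the $\bar\nabla$-derivatives of that curvature along $E_i$, and sum over $i$. The result is natural on $M$, so it is a multiple of $g$. Since $\bar\nabla$ induces the Levi-Civita connection on the leaves, each $g_1^y$ is universal. Each also satisfies the hypothesis of Lemma 5.2, and hence (5.2).

On an open set where $\tau=0$, this gives (5.1) with $\Phi=0$ on an open dense subset.

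On the open set where $\tau\ne0$, the line $L$ is determined by $\tau$ and is smooth. The bound on the order of $\bar\nabla\tau$ says that $\nabla_v\ell\in L$ for $v\perp\ell$ and that $\bar\nabla_\ell B=0$. So $L$ is Kundt. As $E_1^\perp\subset L^\perp$, we can take $\ell=\operatorname{grad}u$ with $u$ a function on $M_1$.

The $y$-derivatives of $g_1^y$ are given by $-2B$, so they are multiples of $du^2$. Fix $y_0$ and put $g_1=g_1^{y_0}$. Then
$$g_1^y=g_1+\Phi\,du^2,\qquad\Phi(\cdot,y_0)=0,\qquad B=-\tfrac12du^2\otimes\operatorname{grad}_y\Phi.$$
The equation $\bar\nabla_\ell B=0$ gives $\ell\Phi=0$. This proves (5.1) and [i].

**Step 3. The equations for $\Phi$.** Put $h=\Phi\,du^2$. By Lemma 7.4, all derivatives of $h$ with respect to $g_1+g'$ have order at most $-2$. Thus $h$ is divergence-free and trace-free. Terms quadratic in $h$, and terms involving both $h$ and $C$, contribute nothing to a 2-tensor. The usual linearization of the Ricci tensor is therefore exact:
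$$\mathrm{Ric}(g_1+h)=\mathrm{Ric}(g_1)-\tfrac12\Box_1h+m\kappa h.\tag{5.4}$$
Since each $g_1^y$ has Einstein constant $(m-1)\kappa$, the first equation of (5.3) follows.

Let $B_i$ be the second fundamental form of $E_i$. Let $\operatorname{div}_l$ and $\bar\Delta_l$ be the divergence in the normal slot and the Laplacian, both formed with $\bar\nabla$ and traced over $E_l$. The tensor
$$\sum_i\sum_{l\ne i}\bar\Delta_l^{\,j-1}\operatorname{div}_lB_i=-\tfrac12(\Delta_2^j+\dots+\Delta_k^j)\Phi\;du^2$$
is natural, symmetric and trace-free. So it vanishes, and (5.3) is proved.

**Step 4. The metrics (5.1) are universal.** Put $\hat g=g_1+\dots+g_k$ and $h=\Phi\,du^2$. Let $S$ be a natural symmetric 2-tensor, and let $c$ be its value, as a multiple of the metric, on $M(k,m,\kappa)$.

On the product $\hat g$, the tensor $S$ is a sum of products of natural tensors of the factors. Natural vectors vanish on the Riemannian factors. The natural scalars and symmetric 2-tensors of $g_1$ are those of the space form, by Lemma 5.2. Hence $S(\hat g)=c\hat g$.

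Expand $S(\hat g+h)$ in the $\hat g$-derivatives of $h$. By Lemma 7.4, the only surviving terms containing $h$ are linear in $h$ and involve only the weight zero curvature. They are contractions of the derivatives of $h$ with the parallel tensors $\pi_i$, and both free indices lie in $E_1$.

Derivatives along different factors commute. Those along a Riemannian factor are contracted among themselves and give a polynomial in its Laplacian. Those along $E_1$ can be reordered at the cost of terms with fewer derivatives, since the Weyl terms have order at most $-3$. As $h$ is trace-free and divergence-free, they give a polynomial in $\Box_1$. Thus
$$S(\hat g+h)=c\hat g+\Psi(\Box_1,\Delta_2,\dots,\Delta_k)h.$$
The polynomial $\Psi$ depends only on $S,k,m,\kappa$ and is symmetric in the $\Delta_i$. The first $k-1$ power sums generate the symmetric polynomials in $k-1$ variables. So (5.3) gives
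$$S(\hat g+h)=c\hat g+c'h,\qquad c'=\Psi(2\kappa,0,\dots,0).$$

It remains to see that $c'=c$ when $h\ne0$. Choose $y_0$ for which $h_0=\Phi(\cdot,y_0)\,du^2$ is not identically zero. The last formula applies to $h_0$. By (5.4), $g_1+h_0$ is Einstein with the same constant. Its Weyl tensor and all its derivatives differ from those of $g_1$ by terms of order at most $-2$, so (5.2) still holds. The product argument therefore gives $S(\hat g+h_0)=c(\hat g+h_0)$. Hence $c'=c$.

We conclude that $S=cg$ on an open dense set, and by continuity everywhere. ∎

## 6. Examples

**Example 6.1. Prime dimensions.** If $n$ is prime, a Lorentzian metric is critical exactly when, on an open dense set, it is an Einstein Kundt metric of Weyl type III, N or O satisfying (5.2). For type N both equations in (5.2) hold by weight, which recovers the characterization in [10]. In four dimensions the first equation is automatic, and the second is the type III condition of [11].

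**Example 6.2. A flat limit that is not critical.** On $\mathbb R^5$ consider
$$g=2\,du\,(dv+x_1x_2\,dx_3)+\phi(x)\,du^2+dx_1^2+dx_2^2+dx_3^2.$$
The 2-form $F=d(x_1x_2\,dx_3)$ is divergence-free. So $g$ is Ricci-flat when $\phi$ solves the appropriate Poisson equation. All $\nabla^jR$ have negative order, and the closed limit is flat. But $C_{acde}C_b{}^{cde}$ is a positive multiple of $|\nabla F|^2du^2$, so $g$ is not critical. The necessary condition of Theorem 3.1 is therefore not sufficient when the jets fail to be closed.

**Example 6.3. Waves on products of surfaces.** Take $m=2$ and
$$g=2\,du\,dv+(\kappa v^2+\Phi)\,du^2+g_2+\dots+g_k,\qquad\Phi=\Phi(u,y_2,\dots,y_k).$$
These are the generalized Khlebnikov–Ghanam–Thompson metrics of [9, §7.2], where a subclass was conjectured to be universal. Here $u$ is the only invariant of $\ell$ on the first factor, and the first equation of (5.3) is automatic. Steps 3 and 4 above show that $g$ is universal exactly when $\sum_i\Delta_i^j\Phi=0$ for $1\le j\le k-1$.

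The profile need not be harmonic on each factor. For $k=3$ and $\kappa=1$, let $\vartheta_2,\vartheta_3$ be polar angles on the two spheres and put
$$\Phi=a(u)\log\frac{1+\cos\vartheta_3}{1+\cos\vartheta_2}.$$
Then $\Delta_2\Phi=a(u)$ and $\Delta_3\Phi=-a(u)$, and $g$ is universal where it is defined.

## 7. Appendix

### A. Natural tensors near a closed orbit

**Lemma 7.1.** *Let $O=G\cdot T_l$ be closed, with isotropy group $H$, and let $E$ be a tensor representation.*

**[i]** *Every element of $E^H$ is the value at $T_l$ of a natural tensor.*

**[ii]** *Every $H$-equivariant linear map $W_l\to E$ that annihilates $\mathfrak{so}(V)\cdot T_l$ is the differential at $T_l$ of a natural tensor vanishing on $O$.*

*Proof.* Let $\mathfrak i\subset\mathbb C[W_l]$ be the ideal of $O$. Since $G$ is reductive, the maps
$$(\mathbb C[W_l]\otimes E)^G\to(\mathbb C[O]\otimes E)^G,\qquad(\mathfrak i\otimes E)^G\to(\mathfrak i/\mathfrak i^2\otimes E)^G$$
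are surjective. The module $\mathfrak i/\mathfrak i^2$ consists of the sections of the conormal bundle of $O=G/H$. Evaluation at $T_l$ identifies the two targets with the spaces in [i] and [ii]. ∎

### B. Existence of closed limits

**Lemma 7.2.** *Every curvature jet $T$ has a closed limit.*

*Proof.* In $\mathcal O=\bigcup_l\mathbb C[W_l]$, choose a maximal proper $G$-stable ideal $\mathfrak m$ containing the ideal of $G\cdot T$. The algebra $\mathcal O/\mathfrak m$ is countably generated over $\mathbb C$, so it has a complex point $T^0$. This is a limit of $T$. By maximality, $\mathfrak m$ is the ideal of its orbit.

Put $O_l=G\cdot T^0_l$, and choose $j$ so large that $T_j^0$ and $T^0$ have the same isotropy group. The ideal of $\overline{O_j}\setminus O_j$ is $G$-stable and is not contained in $\mathfrak m$. Together with $\mathfrak m$ it therefore generates $\mathcal O$, and the relation expressing $1$ involves only finitely many variables. So for large $l$ the projection $W_l\to W_j$ maps $\overline{O_l}$ into $O_j$. Every orbit in $\overline{O_l}$ then has dimension at least $\dim O_j=\dim O_l$. Hence $O_l$ is closed. ∎

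### C. Tensors quadratic in the Weyl tensor

We prove Lemma 5.2. We may assume $m\ge4$. Write $P$ and $Q$ for the first and second tensors in (5.2). Every natural tensor is a sum of contractions of the tensors $\nabla^aC$, with coefficients depending on $\kappa$. A 2-tensor with three or more such factors vanishes by weight, and so does the scalar $|C|^2$.

By the Bianchi and Ricci identities, $\nabla^aC$ equals its trace-free component of Young type $(a+2,2)$, modulo terms with fewer derivatives and terms with more Weyl factors. That component has no contraction to a symmetric 2-tensor. So linear terms reduce to quadratic ones.

Let $\mathcal Q_d$ be the space of quadratic symmetric 2-tensors with at most $d$ derivatives.

**Lemma 7.3.** *Modulo $\mathcal Q_{d-1}$, the space $\mathcal Q_d$ is spanned by powers of $\Box$ applied to $P$, $Q$, $|C|^2g$ and $\nabla\nabla|C|^2$.*

*Proof.* The complexified module of type $(a+2,2)$ is spanned by the tensors $p^{\otimes a}\otimes F\otimes F$. Here $F=p\,\epsilon^t-\epsilon\,p^t$, and $p,\epsilon$ span a totally isotropic plane. Modulo $\mathcal Q_{d-1}$, a quadratic contraction is determined by its polarized value on two such tensors. We call this value its symbol. It is symmetric under the exchange of $(p_1,F_1)$ and $(p_2,F_2)$.

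Put $s=p_1\cdot p_2$ and $z=\frac12\operatorname{tr}F_1F_2$. Direct calculation gives $F_i^2=0$, $F_ip_i=0$, and
$$F_1F_2F_1=zF_1,\qquad F_1F_2p_1=zp_1,\qquad(F_1p_2)(F_2p_1)^t=z\,p_1p_2^t-sF_1F_2,\tag{7.1}$$
together with the identities obtained by exchanging $1$ and $2$.

Any contraction is a product of chains of the matrices $F_i$. A chain either closes up, or has a free index or a vector $p_i$ at each end. By (7.1), a chain with no free end is a polynomial in $s$ and $z$. Up to such factors, a chain with one free end is $p_i$, $F_1p_2$ or $F_2p_1$. A chain with two free ends is $g$, $F_i$, $F_1F_2$ or $F_2F_1$.

The symbol has degree two in each $F_i$. By the last identity in (7.1), it is a combination, with coefficients polynomial in $s$, of
$$z(F_1F_2+F_2F_1),\qquad z^2(p_1p_2^t+p_2p_1^t),\qquad z^2g,\qquad z^2(p_1+p_2)(p_1+p_2)^t.$$
Up to nonzero constants, these are the symbols of the four listed tensors. The operator $\Box$ multiplies a symbol by $2s$. ∎

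If $P=Q=0$, induction on $d$ gives $\mathcal Q_d=0$. This proves that (5.2) implies (U), with the same constants as for the space form.

Suppose conversely that $g$ is critical. On an Einstein metric, the trace-free part of $\mathcal E(|R|^2)$ is $-2P$. So $P=0$.

Next take $I=\operatorname{tr}C^3$, with $C$ acting on 2-forms. The traces of $C^2$ are $P$ and $|C|^2$, which vanish. So, modulo $\mathcal Q_0=0$, the tensor $\mathcal E(I)$ is a nonzero multiple of the symmetric part of $\nabla^c\nabla^d(C^2)_{acbd}$. Its symbol is a nonzero multiple of the symmetrization of $z(F_1p_2)(F_2p_1)^t$. By (7.1), $\mathcal E(I)$ is a nonzero multiple of $Q$ plus a multiple of $\Box P$. As $Q$ is trace-free, $Q=0$. This completes the proof of Lemma 5.2. ∎

### D. The order of covariant derivatives

**Lemma 7.4.** *Let $\ell=\operatorname{grad}u$ span a Kundt line, and suppose that all $\nabla^jR$ have order at most $0$. If $h=\Phi\,du^2$ and $\ell\Phi=0$, then all $\nabla^jh$ have order at most $-2$.*

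*Proof.* We use induction on $j$. Consider a component of $\nabla^{j+1}h$ of weight greater than $-2$. By the Ricci identity and the inductive hypothesis, its derivative arguments may be permuted freely. If they all equal $\ell$, it vanishes because $\nabla_\ell\ell=0$ and $\nabla_\ell h=0$.

Otherwise, move an argument $e_i$ or $\nu$ to the outermost position. The derivative $\nabla_{e_i}$ does not raise the order of $\nabla^jh$, by the Kundt condition. The derivative $\nabla_\nu$ raises it by at most one, and the argument $\nu$ has weight $-1$. In both cases the component vanishes. ∎
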